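\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cEnd}{\mathcal E\!nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\newcommand{\sHom}{\underline{\Hom}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
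\newtheorem{remark}[theorem]{Remark}

\title{A numerical splitting criterion for vector bundles on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to a vector bundle on a complete toric variety a nonnegative integer, computed from finitely many dimensions of spaces of sections, which vanishes exactly when the bundle is a sum of line bundles. This gives a Horrocks-type criterion with no ordering hypothesis on the summands. The same method characterizes sums of tautological bundles on Grassmannians and other linear quotients.
\end{abstract}

\maketitle

\section{Introduction}

How much of a vector bundle can be recovered from the dimensions of its cohomology groups? The model answer is Horrocks' theorem \cite{Hor64}, which implies that a bundle on $\PP^n$ with the cohomology table of a sum of line bundles is isomorphic to that sum. Related criteria are known for Grassmannians and quadrics \cite{Ott89}, products of projective spaces \cite{CM05}, and Segre--Veronese varieties \cite{Sch17}.

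Eisenbud, Erman, and Schreyer asked whether the cohomology table also detects splitting on products of projective spaces \cite[Question~7.1]{EES15}. They proved that it does when the summands are totally ordered by the nef cone \cite[Thm.~7.2]{EES15}. Brown and Sayrafi extended this to smooth projective toric varieties of Picard rank $2$ \cite[Thm.~1.5]{BS24}, and Sayrafi treated all smooth projective toric varieties when the summands are ordered by the ample cone \cite[Thm.~1]{Say24}. Yu's recent criterion in terms of the second Chern class likewise assumes a nef ordering \cite[Thm.~1.5]{Yu26}. Once the Picard rank exceeds one, these hypotheses exclude bundles as simple as $\OO(1,0)\oplus\OO(0,1)$ on $\PP^1\times\PP^1$.

We give a necessary and sufficient criterion that requires no ordering and no prior knowledge of the summands. The variety need not be smooth or projective. Throughout, $k$ is an algebraically closed field of any characteristic, toric varieties are normal, and $\E(D)$ is the reflexive hull of $\E\otimes\OO(D)$. Sheaves are not assumed to be torus-equivariant.

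\begin{maintheorem}\label{thm:main}
Let $\E$ be a vector bundle, or any reflexive sheaf, on a complete toric variety $X$. Then
\begin{equation}\label{eq:main}
\sum_{D\in\Cl X} h^0\bigl(\E(D)\bigr)\,h^0\bigl(\E^\vee(-D)\bigr)
\;\le\;
\sum_{D\in\Cl X} h^0\bigl(\OO(D)\bigr)\,h^0\bigl((\cEnd\,\E)(-D)\bigr),
\end{equation}
and both sums have finitely many nonzero terms. Equality holds if and only if $\E\cong\bigoplus_i\OO(D_i)$ for some divisors $D_i$.
\end{maintheorem}

Write $e(\E)$ for the right side of \eqref{eq:main}. For a bundle on a smooth variety, Serre duality expresses the left side in terms of the cohomology table. The ordering hypothesis can therefore be traded for a single integer.

\begin{maintheorem}\label{thm:table}
Let $\E$ be a vector bundle on a smooth projective toric variety $X$, and let $\E'$ be an arbitrary sum of line bundles. Suppose that $h^q(\E(D))=h^q(\E'(D))$ for $q\in\{0,\dim X\}$ and all $D\in\Pic X$.
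\begin{enumerate}
\item[(a)] We have $e(\E)\ge e(\E')$, with equality if and only if $\E\cong\E'$.
\item[(b)] If $\E'$ has rank at most $3$, then $\E\cong\E'$.
\end{enumerate}
\end{maintheorem}

Thus a split bundle is the unique minimizer of $e$ among the bundles with its cohomology table. Part (a) uses one number that the ordered criteria do not use, so it does not subsume them. Some additional datum is unavoidable, however, as a rank $6$ bundle on $\PP^1\times\PP^1$ shows (Example~\ref{ex:quadric}).

Theorem~\ref{thm:main} is the abelian case of Theorem~\ref{thm:quotient}, which applies to quotients of vector spaces by linearly reductive groups. That theorem also shows that the gap in \eqref{eq:main} bounds the number of indecomposable summands of rank greater than one.

The ordered criteria rest on the vanishing of certain terms in a Beilinson-type monad or spectral sequence, and for unordered summands those terms need not vanish. We work instead with the diagonal of the affine space lying over $X$. Its equations generate a polynomial ring, and the gap in \eqref{eq:main} turns out to be the dimension of a space of syzygies over that ring. If $\E$ does not split, its identity map produces a nonzero syzygy.

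The two ingredients are classical: Serre's reduction to the diagonal \cite[Ch.~V]{Ser00} and the Auslander--Bridger transpose \cite{AB69}. The argument is a numerical counterpart of freeness criteria obtained from the rigidity of Tor \cite{Aus61,Jot75,HW97}, and of the splitting criteria on $\PP^n$ that assume vanishing for $H^1$ of the twists of $\cEnd\,\E$ \cite{Kem90,LY93}. For related identities and inequalities between products of Hilbert series, see \cite{ABS97,KMU16}.

\subsection*{Outline}
Section~\ref{sec:recipe} establishes the inequality for equivariant modules over a polynomial ring and transfers it to linear quotients. Section~\ref{sec:toric} specializes to toric varieties and contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:table}.

\section{A numerical criterion for linear quotients}\label{sec:recipe}

Let $G$ be a linearly reductive affine group scheme of finite type over $k$. For instance, $G$ may be diagonalizable in any characteristic, or reductive in characteristic zero. Let $V$ be a finite-dimensional representation, $S=k[V]$ its coordinate ring, and $\mm$ the ideal of the origin. We assume throughout:
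\begin{equation}\tag{$*$}\label{eq:positive}
\text{some central cocharacter $\mathbb G_m\to G$ acts on $V^*$ with positive weights.}
\end{equation}
Fix such a cocharacter. It gives every representation of $G$ a $\ZZ$-grading by subrepresentations, which we call the weight grading.

Call a representation $Q$ \emph{admissible} if its weights are bounded below and its weight spaces are finite-dimensional. Subquotients and tensor products of admissible representations are admissible. Invariants have weight zero, so for admissible $Q$ the number
\[ [Q]=\dim_k Q^G \]
is finite. By linear reductivity it is additive in exact sequences.

In this section a \emph{module} is a finitely generated $S$-module with a compatible action of $G$. A module is \emph{split} if it has the form $S\otimes_kW$ for a finite-dimensional representation $W$. Every module is a quotient of a split one, hence is admissible. We write $M^*=\Hom_S(M,S)$, and $\sHom(M,N)$ for the quotient of $\Hom_S(M,N)^G$ by the maps that factor equivariantly through a split module.

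\begin{definition}
The \emph{defect} of a pair of modules $M,N$ is the integer
\[ \delta(M,N)=[\Hom_S(M,N)\otimes_kS]-[M^*\otimes_kN]. \]
\end{definition}

We will use minimal free covers, including those of infinitely generated objects. Let $Q$ be any $S$-module with a compatible $G$-action whose weights are bounded below. A $G$-linear section of $Q\to Q/\mm Q$ induces a map $S\otimes_kQ/\mm Q\to Q$. It is an isomorphism modulo $\mm$, hence surjective by the graded Nakayama lemma. This gives, $G$-equivariantly,
\begin{equation}\label{eq:cover}
0\to R\to S\otimes_kQ/\mm Q\to Q\to0,
\qquad R/\mm R\cong\Tor_1^S(Q,k).
\end{equation}
In particular, a module that is projective over $S$ is split.

\begin{lemma}\label{lem:tensor}
For any modules $P$ and $N$,
\[ [(P\otimes_SN)\otimes_kS]-[P\otimes_kN]\;\ge\;[\Tor_1^S(P,N)]. \]
\end{lemma}

\begin{proof}
Let $x\in V^*$ act on $P\otimes_kN$ by
\[ x\cdot(p\otimes n)=xp\otimes n-p\otimes xn. \]
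These operators commute, so they define an $S$-module structure compatible with $G$. Denote the result by $P\diamond N$. It is admissible, though usually not finitely generated, and
\[ (P\diamond N)\otimes_Sk=P\otimes_SN. \]

The ring $S\otimes_kS$ is a polynomial ring over $1\otimes S$ in the elements $x\otimes1-1\otimes x$, where $x$ runs through a basis of $V^*$. It follows that $S\diamond N=(S\otimes_kS)\otimes_{1\otimes S}N$ is free for the new action. Hence, if $F_\bullet\to P$ is a resolution by split modules, then $F_\bullet\diamond N$ is an equivariant free resolution of $P\diamond N$. We obtain an isomorphism of representations
\[ \Tor_1^S(P\diamond N,k)\cong H_1(F_\bullet\otimes_SN)=\Tor_1^S(P,N). \]
Now apply \eqref{eq:cover} to $Q=P\diamond N$. The left side of the asserted inequality equals $[R]$, and the right side equals $[R/\mm R]$.
\end{proof}

\begin{proposition}\label{prop:defect}
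For any modules $M$ and $N$ we have
\[ \delta(M,N)\ge\dim_k\sHom(M,N). \]
Moreover, $\delta(M,M)=0$ if and only if $M$ is split.
\end{proposition}

\begin{proof}
Choose an equivariant presentation $F_1\to F_0\to M\to0$ with $F_i=S\otimes_kW_i$, and let $T=\coker(F_0^*\to F_1^*)$ be the transpose of $M$. There are exact sequences
\begin{gather}
0\to M^*\to F_0^*\to F_1^*\to T\to0,\label{eq:dual}\\
0\to\Hom_S(M,N)\to F_0^*\otimes_SN\to F_1^*\otimes_SN\to T\otimes_SN\to0.\label{eq:hom}
\end{gather}
Tensor \eqref{eq:dual} over $k$ with $N$, and \eqref{eq:hom} over $k$ with $S$. The terms involving $F_i$ become isomorphic representations, since both are $W_i^*\otimes_kS\otimes_kN$. Counting invariants in the two sequences and subtracting gives
\[ \delta(M,N)=[(T\otimes_SN)\otimes_kS]-[T\otimes_kN]. \]
By Lemma~\ref{lem:tensor}, this is at least $[\Tor_1^S(T,N)]$.

A split cover of $M^*$ continues \eqref{eq:dual} to the beginning of a free resolution of $T$. Together with \eqref{eq:hom}, this shows that
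\[ \Tor_1^S(T,N)=\coker\bigl(M^*\otimes_kN\to\Hom_S(M,N)\bigr), \]
where $\varphi\otimes n$ is sent to the map $m\mapsto\varphi(m)n$. An invariant element of $M^*\otimes_kN$ lies in $(M^*\otimes_kW)^G=\Hom_S(M,S\otimes_kW)^G$ for some finite-dimensional subrepresentation $W\subset N$. Its image therefore factors through $S\otimes_kW$. Conversely, every map that factors equivariantly through a split module comes from an invariant of $M^*\otimes_kN$. Since taking invariants is exact, $\Tor_1^S(T,N)^G=\sHom(M,N)$. This proves the inequality.

If $\delta(M,M)=0$, the identity of $M$ factors through a split module. Then $M$ is projective, hence split. Conversely, if $M=S\otimes_kW$, both terms of $\delta(M,N)$ equal $[W^*\otimes_kS\otimes_kN]$.
\end{proof}

We now pass to sheaves. Call an open subset \emph{big} if its complement has codimension at least two.

\begin{definition}\label{def:quotient}
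A normal variety $X$ is a \emph{linear quotient} if there are $G$ and $V$ satisfying \eqref{eq:positive}, big open subsets $X_0\subset X$ and $U\subset V$ with $U$ invariant, and a $G$-torsor $\pi\colon U\to X_0$. We regard these data as fixed.
\end{definition}

For a linear quotient, the functor $\E\mapsto H^0(U,\pi^*\E)$ is an equivalence between reflexive sheaves on $X$ and reflexive modules with equivariant maps. Indeed, reflexive sheaves on a normal variety are equivalent to those on any big open subset (cf.~\cite[\S1]{Har80}), and coherent sheaves on $X_0$ are equivalent to equivariant coherent sheaves on $U$ by descent. Each step commutes with internal Hom, and so respects duals and reflexivity.

For a representation $W$, let $\cW$ be the sheaf corresponding to $S\otimes_kW$. When $W$ is irreducible we call $\cW$ \emph{tautological}. We write $\hom$ for $\dim_k\Hom$.

\begin{theorem}\label{thm:quotient}
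Let $\E$ be a reflexive sheaf on a linear quotient $X$, and set
\[ \delta(\E)=\sum_W h^0(\cW)\hom(\cW,\cEnd\,\E)-\sum_W\hom(\cW,\E)\hom(\E,\cW), \]
where $W$ ranges over the irreducible representations of $G$.
\begin{enumerate}
\item[(a)] Both sums are finite and $\delta(\E)\ge0$. Equality holds if and only if $\E$ is a direct sum of tautological sheaves.
\item[(b)] If the distinct indecomposable summands of $\E$ that are not tautological occur with multiplicities $m_1,\dots,m_s$, then $\delta(\E)\ge m_1^2+\dots+m_s^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M$ be the module corresponding to $\E$. For admissible representations $Q$ and $Q'$, the isotypic decomposition of $Q$ gives
\[ [Q\otimes_kQ']=\sum_W\dim\Hom_G(W,Q)\cdot[W\otimes_kQ']. \]
The sum has finitely many nonzero terms because the left side is finite. The equivalence above gives
\[ \Hom(\cW,\E)=\Hom_G(W,M),\qquad \Hom(\E,\cW)=(W\otimes_kM^*)^G. \]
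Hence the second sum in $\delta(\E)$ is $[M\otimes_kM^*]$. In the same way, the first is $[\Hom_S(M,M)\otimes_kS]$. Thus $\delta(\E)=\delta(M,M)$, and (a) follows from Proposition~\ref{prop:defect}.

For (b), let $\E_1,\dots,\E_s$ be the summands in question. The algebra $\End\E$ is finite-dimensional, and by the Krull--Schmidt theorem it surjects onto $\prod_i\operatorname{Mat}_{m_i}(k)$. This map records the components $\E_i\to\E_i$ modulo the radical of $\End\E_i$. If an endomorphism of $\E$ factors through a sum of tautological sheaves, none of these components is invertible, since otherwise the module of $\E_i$ would be projective and hence split. So the surjection factors through $\sHom(M,M)$, and Proposition~\ref{prop:defect} applies again.
\end{proof}

\begin{remark}
In characteristic zero, the Grassmannian of $r$-dimensional quotients of $k^n$, for $0<r<n$, is a linear quotient with $V=\Hom(k^n,k^r)$ and $G=\operatorname{GL}_r$. Its tautological sheaves are the Schur functors of the universal quotient bundle, twisted by line bundles. More generally, $V=\bigoplus_i\Hom(k^{r_{i-1}},k^{r_i})$ and $G=\prod_{i\ge1}\operatorname{GL}_{r_i}$, with $n=r_0>r_1>\cdots$, give the partial flag varieties of type~A. Moduli spaces of representations of acyclic quivers \cite{Kin94} are also covered whenever semistability agrees with stability and the stable locus is big.
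\end{remark}

\begin{example}
Outside the toric case, line bundles alone do not suffice. Let $\cS$ and $\cQ$ be the universal subbundle and quotient bundle on the complex Grassmannian $\operatorname{Gr}(2,4)$, and put $\E=\cS\oplus\cQ(1)$. By Borel--Weil,
\begin{gather*}
h^0(\E(-1))=h^0(\E^\vee)=4,\qquad h^0(\E)=h^0(\E^\vee(1))=20,\\
h^0((\cEnd\,\E)(-1))=15,\qquad h^0(\cEnd\,\E)=66,
\end{gather*}
and all lower twists have no sections. The left side of \eqref{eq:main} is $160$, whereas the right side is $66+6\cdot15=156$.
\end{example}

\section{Complete toric varieties}\label{sec:toric}

Let $X$ be a complete toric variety of positive dimension with fan $\Sigma$. For $\rho\in\Sigma(1)$, let $u_\rho$ be the primitive generator and $D_\rho$ the invariant prime divisor. The Cox ring $S=k[x_\rho:\rho\in\Sigma(1)]$ is graded by $\Cl X$, with $\deg x_\rho=[D_\rho]$ \cite{Cox95}. Equivalently, the diagonalizable group scheme $G=\Spec k[\Cl X]$ acts on $V=\Spec S$.

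\begin{lemma}\label{lem:toric}
These data make $X$ a linear quotient. The tautological sheaves are the $\OO(D)$ for $D\in\Cl X$, and the module of a reflexive sheaf $\E$ is
\[ \Gamma_*(\E)=\bigoplus_{D\in\Cl X}H^0(X,\E(D)). \]
\end{lemma}

\begin{proof}
Since $\Sigma$ is complete, there is a relation $\sum_\rho a_\rho u_\rho=0$ with all $a_\rho$ positive integers. Then $D_\rho\mapsto a_\rho$ defines a homomorphism $\Cl X\to\ZZ$, which is a cocharacter satisfying \eqref{eq:positive}.

Let $X_0$ be the union of the affine charts $X_\rho$ of the rays, and let $U\subset V$ be the set where at most one coordinate vanishes. Both are big. Let $S_\rho$ be obtained from $S$ by inverting every variable except $x_\rho$. Over $X_\rho$, the quotient map $U\to X_0$ is $\Spec S_\rho\to\Spec(S_\rho)_0$.

As $u_\rho$ is primitive, some principal invariant divisor contains $D_\rho$ with coefficient one. The remaining invariant prime divisors therefore generate $\Cl X$, so $S_\rho$ has a homogeneous unit of every degree. Hence $U\to X_0$ is a $G$-torsor. The irreducible representations of $G$ are its characters, and $S(D)$ descends to $\OO(D)$ \cite[\S3]{Cox95}. Finally, the degree $D$ part of the module of $\E$ is $\Hom(\OO(-D),\E)=H^0(X,\E(D))$.
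\end{proof}

In low rank, the Hilbert series of a module and its dual already detect freeness. For the next lemma we keep only the weight grading, and write $H_M(t)$ for the corresponding Hilbert series.

\begin{lemma}\label{lem:lowrank}
Let $M$ be a finitely generated $\ZZ$-graded reflexive $S$-module, and let $F=\bigoplus_{i=1}^rS(-a_i)$ with $r\le3$. If $H_M=H_F$ and $H_{M^*}=H_{F^*}$, then $M$ is free.
\end{lemma}

\begin{proof}
The Hilbert series shows that $M$ has rank $r$. Reflexive modules of rank at most one over $S$ are free, so assume $r\ge2$ and $a_1\le\dots\le a_r$. Choose nonzero elements $s\in M_{a_1}$ and $\varphi\in(M^*)_{-a_r}$. Each has the least degree occurring in its module. The element $\varphi(s)$ has degree $a_1-a_r\le0$. If it is nonzero, it is a unit; then $Ss$ splits off and we conclude by induction on $r$.

Suppose that $\varphi(s)=0$. The saturation of $Ss$ in $M$ is graded and reflexive of rank one, hence free. It equals $Ss$ because $s$ has least degree. Similarly, the image of $\varphi\colon M\to S(-a_r)$ is $I(-a_r)$ for an ideal $I$ contained in no height one prime, since otherwise $\varphi$ could be divided by a form of positive degree.

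If $r=2$, then $\ker\varphi=Ss$. Comparing Hilbert series gives $I=S$, so $M$ is free.

If $r=3$, then $(\ker\varphi)/Ss$ is torsion-free of rank one. It is therefore isomorphic to $J(-b)$ for an integer $b$ and a homogeneous ideal $J$ contained in no height one prime. The equality $H_M=H_F$ becomes
\[ (t^b-t^{a_2})H_S=t^bH_{S/J}+t^{a_3}H_{S/I}. \]
At $t=1$ the right side has a pole of order at most $\dim S-2$. The left side has a pole of order $\dim S-1$ unless $b=a_2$. Hence both sides vanish, so $I=J=S$ and $M$ is an iterated extension of free modules.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:toric}, Theorem~\ref{thm:quotient} applies to $X$. Indexing its first sum by $\cW=\OO(D)$ gives the right side of \eqref{eq:main}. Indexing its second sum by $\cW=\OO(-D)$ gives the left side. The assertion is now Theorem~\ref{thm:quotient}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
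Serre duality gives $h^0(\E^\vee(-D))=h^{\dim X}(\E(D+K_X))$, and likewise for $\E'$. So $\Gamma_*(\E)$ and $\Gamma_*(\E')$ have the same multigraded Hilbert function, and so do their duals. In particular, the left side of \eqref{eq:main} is the same for $\E$ and $\E'$. By Theorem~\ref{thm:main} applied to $\E'$, this common value is $e(\E')$. Applying the same theorem to $\E$ gives $e(\E)\ge e(\E')$, with equality exactly when $\E$ splits. In the situation of (b), the module $\Gamma_*(\E)$ is free by Lemma~\ref{lem:lowrank}, so $\E$ splits by \eqref{eq:cover}.

It remains to identify the summands. If $\E=\bigoplus_i\OO(D_i)$, then
\[ \prod_{\rho\in\Sigma(1)}(1-t^{D_\rho})\cdot\sum_{D\in\Pic X}h^0(\E(D))\,t^D=\sum_it^{-D_i} \]
as formal series with exponents in $\Pic X$. The left side is unchanged on replacing $\E$ by $\E'$. Thus $\E\cong\E'$ whenever $\E$ splits.
\end{proof}

We end by showing that the integer $e$ cannot be omitted from Theorem~\ref{thm:table}(a), even if the whole cohomology table is given.

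\begin{example}\label{ex:quadric}
Let $X=\PP^1\times\PP^1$, let $K_\bullet$ be the Koszul complex on the four variables of $S$, and let $\cK_\bullet$ be the associated exact complex of vector bundles. Put $\cA=\coker(\cK_4\to\cK_3)$ and $\cB=\ker(\cK_1\to\cK_0)$. These are bundles of rank $3$ that fit into an exact sequence
\[ 0\to\cA\to\cK_2\to\cB\to0,\qquad \cK_2=\OO(-2,0)\oplus\OO(-1,-1)^4\oplus\OO(0,-2). \]

Since $\Gamma_*(\cB)=\ker(K_1\to K_0)$ is the image of $K_2$, the map $H^0(\cK_2(D))\to H^0(\cB(D))$ is surjective for every $D$. The Koszul complex is self-dual, so $H^0(\cK_2^\vee(D))\to H^0(\cA^\vee(D))$ is also surjective for every $D$. By Serre duality, $H^2(\cA(D))\to H^2(\cK_2(D))$ is always injective. All connecting maps therefore vanish, and $\cA\oplus\cB$ has the same cohomology table as $\cK_2$. It does not split, because $\Gamma_*(\cB)$ is the second syzygy of $k$ and has projective dimension $2$.
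\end{example}

\begin{remark}
Theorem~\ref{thm:table}(b) and Example~\ref{ex:quadric} leave open whether the cohomology table alone detects splitting in ranks $4$ and $5$.
\end{remark}

\end{document}
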